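\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,longtable}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
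\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ah}{a_{\mathrm{hom}}}
\newcommand{\dosc}{\partial^{\mathrm{osc}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\begin{document}

\title{Sharp estimates for high-contrast random media\\ with unbounded and irregular inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar elliptic equations whose random coefficients may vanish in a random set of inclusions, under a multi-scale spectral gap inequality with a weight of order $\exp(-\ell^\beta)$. Bella, Capoferri, Cherdantsev and Vel\v{c}i\'c proved that the regularity radius has stretched exponential moments of order $\min\{d/2,\beta\}$ if the inclusions are uniformly bounded, uniformly Lipschitz and separated. We show that separation alone gives the same bound, uniformly in the contrast. If separation is dropped as well, and the inclusions are only subcritical in a qualitative sense, the order is $\min\{1/2,\beta\}$. We prove that both exponents are optimal. In both cases the corrector has bounded moments for $d\ge3$ and grows at most like the square root of a logarithm for $d=2$. For locally finite planar perforations, subcriticality is equivalent to ellipticity of the homogenized matrix.

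\medskip
{\bf 2020 MSC classes:} primary 35J70, 60H25; secondary 35B27, 35B65, 60K35.
\end{abstract}

\tableofcontents

\section{Introduction}

A conductor containing insulating grains, pores or cracks is described by an equation $-\nabla\cdot a\nabla u=0$ in which $a$ is elliptic in a matrix $\M\subset\R^d$, and is zero or very small in the complementary set $\omega$ of inclusions. When the microstructure is random, one expects the material to behave like a homogeneous one on large scales. The length from which this happens is itself random, and a quantitative theory begins by estimating its distribution.

\smallskip

Gloria, Neukamm and Otto~\cite{GNO} measure this length by the \emph{regularity radius} $r_*$, beyond which the corrector $\phi$ and the flux corrector $\sigma$ are small compared with linear functions. For uniformly elliptic coefficients obeying a multi-scale spectral gap inequality with weight of order $\exp(-\ell^\beta)$, in the sense of Duerinckx and Gloria~\cite{DG1,DG2}, they obtained
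\begin{equation}\label{eq:intro}
\E\big[\exp(r_*^{\gamma}/C)\big]\le2
\end{equation}
with $\gamma=\min\{d/2,\beta\}$. Bella, Capoferri, Cherdantsev and Vel\v{c}i\'c~\cite[Theorem~3.1]{BCCV} proved the same bound in perforated domains with connected matrix, and deduced a suboptimal growth estimate for $\phi$. Their inclusions have bounded diameters, are uniformly Lipschitz after rescaling, and lie at mutual distances proportional to their diameters. These hypotheses provide a local, bounded extension operator, which is used throughout the proof. Large inclusions are identified in \cite[Remark~2.3]{BCCV} as an obstacle to the method.

\smallskip

In this paper we determine the role of these hypotheses. The bound on the size and the smoothness are not needed: separation alone gives \eqref{eq:intro} with $\gamma=\min\{d/2,\beta\}$. Separation affects only the exponent: if we merely ask that large annuli are unlikely to be crossed by an inclusion, then \eqref{eq:intro} holds with $\gamma=\min\{1/2,\beta\}$. No rate is assumed for the crossing probability, and no moment condition is imposed on the gaps between inclusions. We construct ensembles showing that neither exponent can be increased, and we recover for the corrector the growth rates of the uniformly elliptic theory~\cite{GNO2}.

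\smallskip

Qualitative homogenization under weak geometric hypotheses has been studied by means of extension operators which lose integrability; see \cite[Chapter~8]{JKO}, Heida~\cite{Heida} and, for the double-porosity model, Bonhomme, Duerinckx and Gloria~\cite{BDG}. Duerinckx and Gloria~\cite{DG3} treat clusters of stiff inclusions through percolation estimates, proved for fields with an underlying product structure. Quantitative results are available on Bernoulli and Poisson percolation clusters~\cite{AD,AV}, where independence is used, and under moment bounds on $a^{-1}$~\cite{BK}, which exclude holes. The high-contrast theory of Armstrong and Kuusi~\cite{AK}, recently sharpened by Armstrong, Kuusi and Loher~\cite{AKL}, takes a quantitative coarse ellipticity bound as a hypothesis. In our setting any bound of this kind has to be derived from the spectral gap.

\smallskip

Let us describe the strategy. We replace extension operators by a deterministic estimate, Proposition~\ref{prop:osc}. It says that a \emph{single} Lipschitz cut-off function whose gradient vanishes in the inclusions suffices to bound the oscillation of $a$-harmonic functions by their energy. Producing such cut-offs is a problem of first-passage percolation. The spectral gap gives too little concentration for a Peierls argument, so we apply it to a hierarchically smoothed passage time, in which maxima are replaced by free energies, as for directed polymers. The lower bounds come from Cox processes which have a spectral gap although their void probabilities decay only like the exponential of minus the square root of the volume.

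The remaining steps adapt known ideas. A first rate of homogenization is obtained by the subadditive method of Armstrong and Smart~\cite{AS}, see also~\cite{AKM}. As in \cite{GNO}, it is converted into a sharp tail through concentration of averages of local quantities, and regularity follows by a Campanato iteration~\cite{AL,AS}. The growth of the corrector is derived from a sensitivity estimate in the spirit of~\cite{GNO2}.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:setting} sets out the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} consists of a sequence of statements leading to the proof of the main one, Theorem~\ref{thm:main}. The growth of the corrector is treated in Section~\ref{sec:growth} and the optimality of the exponents in Section~\ref{sec:sharp}. Appendix~\ref{app} contains the proof of the oscillation estimate.

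\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}
\begin{longtable}{ll}
\hline
\textbf{Symbol} & \textbf{Description}\\
\hline\hline
$B_r(x)$, $B_r$ & Open ball of radius $r$ about $x$, about the origin\\
$\chi_U$ & Characteristic function of $U$\\
$|F|_a^2$ & The quadratic form $F\cdot aF$\\
$\|F\|_U$, $\|F\|_{a,U}$ & The averaged norms $(\fint_U|F|^2)^{1/2}$, $(\fint_U|F|_a^2)^{1/2}$\\
$\osc_Uf$ & Essential supremum of $|f(x)-f(y)|$ over $x,y\in U$\\
$\varphi$ & Smooth probability density supported in $B_1$, positive on $\overline{B_{1/2}}$\\
$f_{*s}$ & Convolution of $f$ with $\varphi_s:=s^{-d}\varphi(\cdot/s)$\\
$\dosc_U$ & Oscillation with respect to the configuration in $U$, see \eqref{eq:dosc}\\
$r_*$, $r_\sharp$ & Regularity radius \eqref{eq:rstar}, mean-value radius \eqref{eq:mv}\\
$\cE$ & Local homogenization error \eqref{eq:defE}\\
$\B_m$ & Neighbourhood of the bad balls, see Proposition~\ref{prop:geo}\\
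\hline
\end{longtable}

\section{Statement of the problem}\label{sec:setting}

\subsection{Geometric and probabilistic setting}

Fix $d\ge2$ and $a_-\in(0,1]$. A \emph{configuration} consists of a Borel set $\omega\subset\R^d$ and a measurable symmetric matrix field $a$, both defined up to null sets, such that
\begin{equation}\label{eq:ell}
a_-\chi_\M I\le a\le I,\qquad \M:=\R^d\setminus\omega .
\end{equation}
Perforated domains correspond to $a=0$ in $\omega$. We usually denote a configuration by $a$ alone. The set $\Omega$ of configurations carries the $\sigma$-algebra generated by the integrals of $\chi_\omega$ and $a$ against test functions, and a probability measure $\Pro$ which is stationary and ergodic under translations of $\R^d$. The stationary extension of a random variable $F$ is $F(y):=F(a(\cdot+y))$. We put
\begin{equation}\label{eq:dosc}
\dosc_UF(a):=\sup\{F(a_1)-F(a_2)\ :\ a_1=a_2=a\text{ outside }U\},
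\end{equation}
passing to a measurable envelope if necessary.

\begin{assumption}[Multi-scale Spectral Gap]\label{ass:msg}
There are $c_0,M\ge1$ and $\beta\in(0,\infty]$ such that, for all $L\ge1$ and all bounded random variables $F$,
\begin{equation}\label{eq:msg}
\Var[F]\le\E\int_1^\infty\pi(\ell)\,(\ell L)^{-d}\int_{\R^d}\big|\dosc_{B_{M\ell L}(x)}F\big|^2\,\dr x\,\dr\ell .
\end{equation}
Here $\pi(\ell):=c_0\exp(-\ell^\beta/c_0)$ if $\beta<\infty$, and $\pi:=c_0\chi_{[1,2]}$ if $\beta=\infty$.
\end{assumption}

This is the mixing hypothesis of \cite{BCCV}, written in unscaled variables and with the minus sign in the weight restored. Restricting the supremum in \eqref{eq:dosc} to fewer configurations, as is done there, can only strengthen it. The case $\beta=\infty$ is the ordinary Spectral Gap. It implies every other case, so in proving upper bounds we may assume $\beta<\infty$.

The geometry enters only through the following notion.

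\begin{definition}\label{def:good}
Let $\Lambda\ge1$. A ball $B_r(x)$ is \emph{$\Lambda$-good} if there is a Lipschitz function $\eta:\R^d\to[0,1]$ with
\[
\eta=1\text{ in }B_r(x),\qquad \eta=0\text{ outside }B_{2r}(x),\qquad |\nabla\eta|\le\Lambda r^{-1}\chi_\M\ \text{ a.e.}
\]
Otherwise it is \emph{$\Lambda$-bad}.
\end{definition}

The admissible functions $\eta$ are stable under maxima and uniform limits, so a good ball has a largest one. They are also stable under weak-$*$ convergence of $\chi_\M$. Hence goodness is a closed condition, and the largest cut-off is upper semicontinuous, in particular measurable, in $(\chi_\M,x,r)$.

We shall assume \emph{one} of the next two conditions.

\begin{assumption}[Separation]\label{ass:sep}
There is $\varrho\in(0,1]$ such that, almost surely, $\omega$ is a countable union of bounded Borel sets $\omega^k$ with $\dist(\omega^k,\omega^j)\ge\varrho\diam\omega^k$ for all $j\ne k$.
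\end{assumption}

\begin{assumption}[Subcriticality]\label{ass:sub}
$\displaystyle\limsup_{L\to\infty}\Pro\big(B_L\text{ is $\Lambda$-good for some }\Lambda<\infty\big)=1$.
\end{assumption}

\begin{remark}\label{rem:geo}
\begin{enumerate}[(a)]
\item Assumption~\ref{ass:sep} is the separation hypothesis of \cite{BCCV}. It contains no uniform bound on the diameters, and no smoothness or connectedness requirement.
\item Suppose that no connected component of $\overline\omega$ meets both $\overline{B_L}$ and $\partial B_{2L}$. Then $\overline\omega\cap\overline{B_{2L}}$ splits into two disjoint compact sets, one avoiding $\partial B_{2L}$ and the other avoiding $\overline{B_L}$. Therefore $B_L$ is $\Lambda$-good for some $\Lambda$. Thus Assumption~\ref{ass:sub} holds whenever the probability of such a crossing tends to zero along a sequence $L\to\infty$.
\end{enumerate}
\end{remark}

\subsection{Mathematical model}

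For $\lambda\in(0,1]$ the field $a^\lambda:=a+\lambda(I-a)$ satisfies \eqref{eq:ell} and is uniformly elliptic. By \cite[Lemma~1]{GNO} it has correctors $\phi_i$ and skew-symmetric flux correctors $\sigma_i$, with stationary, centred, square-integrable gradients. Omitting the superscript $\lambda$, they satisfy
\begin{equation}\label{eq:corr}
\begin{gathered}
q_i:=a(e_i+\nabla\phi_i),\qquad\nabla\cdot q_i=0,\qquad \ah e_i:=\E[q_i],\\
\nabla\cdot\sigma_i=q_i-\ah e_i,\qquad-\Delta\sigma_{ijk}=\partial_j(q_i)_k-\partial_k(q_i)_j .
\end{gathered}
\end{equation}
We normalise $\fint_{B_1}(\phi,\sigma)=0$. The ergodic theorem gives, for fixed $\lambda$,
\begin{equation}\label{eq:sublin}
\lim_{R\to\infty}R^{-1}\inf_c\|(\phi,\sigma)-c\|_{B_R}=0\qquad\text{almost surely.}
\end{equation}

As $\lambda\to0$, the energy $\E|e_i+\nabla\phi_i^\lambda|^2_{a^\lambda}$ decreases to the infimum of $\E|e_i+\psi|_a^2$ over centred stationary potential fields $\psi$. Thus $\nabla\phi_i^\lambda$ is a minimising sequence, and $a^{1/2}\nabla\phi^\lambda$, $q^\lambda$ and $\nabla\sigma^\lambda$ converge in $L^2(\Omega)$. This defines $q$, $\sigma$ and $\ah$ for $a$ itself. By a \emph{corrector} $\phi$ of $a$ we mean any weak limit point of $\phi^\lambda$ in $L^2(\Omega;L^2_{\rm loc}(\R^d))$. Its gradient in the interior of $\M$ is the usual corrector field, and the limit continues it into the inclusions.

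Given $\delta>0$, the regularity radius is
\begin{equation}\label{eq:rstar}
r_*(\delta):=\inf\{r\ge1: N_R\le\delta\ \ \forall R\ge r\},\qquad
N_R:=\frac1R\Big(\osc_{B_R}\phi+\Big\|\sigma-\fint_{B_R}\sigma\Big\|_{B_R}\Big).
\end{equation}
We also consider the radius at which the large-scale Lipschitz estimate sets in. Call $v$ \emph{$a$-harmonic} in $B_R$ if $\nabla v$ belongs to the completion of $\nabla H^1(B_R)$ for $\|\cdot\|_{a,B_R}$ and is orthogonal there to $\nabla H^1_0(B_R)$. For $K\ge1$, let $r_\sharp(K)$ be the infimum of all $r_0\ge1$ such that
\begin{equation}\label{eq:mv}
\|\nabla v\|_{a,B_r}\le K\|\nabla v\|_{a,B_R}\qquad\text{whenever $r_0\le r\le R$ and $v$ is $a$-harmonic in $B_R$.}
\end{equation}

\subsubsection{Some examples}

In each example we take $a=\chi_\M I$. The inequality \eqref{eq:msg} follows from the Efron--Stein and Poisson Poincar\'e inequalities, see \cite{DG2} or the last part of the proof of Lemma~\ref{lem:cox}.

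\paragraph{Example 1.} Take balls centred at Poisson points, with independent radii whose tail is at most $C\exp(-r^\beta)$. Delete each ball whose double meets the double of another ball that is at least as large. Assumption~\ref{ass:sep} holds with $\varrho=1/2$, and the inclusions may be arbitrarily large. One may further replace the balls by rescaled copies of any Borel subset of $B_1$.

\paragraph{Example 2.} Let $\omega$ be a locally finite union of disjoint compact sets of diameter at most one, produced from a Poisson process by a rule of finite range. Assumption~\ref{ass:sub} holds whatever the distribution of the gaps. It also holds for the Boolean model with bounded radii at every subcritical intensity, where connection probabilities decay exponentially~\cite{MR}.

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:msg} holds, together with Assumption~\ref{ass:sep} or Assumption~\ref{ass:sub}. Put
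\begin{equation}\label{eq:gamma}
\gamma:=\begin{cases}\min\{d/2,\beta\}&\text{under Assumption~\ref{ass:sep}},\\
\min\{1/2,\beta\}&\text{under Assumption~\ref{ass:sub}}.\end{cases}
\end{equation}
Then $\ah$ is positive definite and a corrector exists. There are constants $K$ and $C$, and for every $\delta>0$ a constant $C_\delta$, such that for every corrector
\begin{equation}\label{eq:main}
\E\big[\exp(r_*(\delta)^\gamma/C_\delta)\big]\le2,\qquad \E\big[\exp(r_\sharp(K)^\gamma/C)\big]\le2 .
\end{equation}
\end{theorem}

Here and in the proofs, the constants $C,c$ and those implicit in $\lesssim$ depend on $d,a_-,c_0,\beta,M$ and on the following geometric data. Under Assumption~\ref{ass:sep} these are $\varrho$ and either the volume fraction $\E[\chi_\omega]$ or, if there is one, an upper bound on the diameters. Under Assumption~\ref{ass:sub} they are one pair $(L,\Lambda_0)$ for which $B_L$ is $\Lambda_0$-good with sufficiently high probability. In particular, the estimates are uniform in the values of $a$ inside the inclusions.

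\begin{remark}
In \cite{BCCV} the radius is defined with $\inf_c\|\phi^{\rm ext}-c\|_{B_R}$ in place of $\osc_{B_R}\phi$, where $\phi^{\rm ext}$ is an extension of $\phi|_\M$. Their extension operator is local, bounded in $L^2$ and preserves constants, so $\inf_c\|\phi^{\rm ext}-c\|_{B_R}\lesssim\osc_{B_{CR}}\phi$ for $R\ge1$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{BCCV}.
\end{remark}

The next result replaces the algebraic growth allowed by \cite[Theorem~3.2]{BCCV}. For $d\ge3$ it gives the bounded second moments of $\phi$ and $\sigma$ which are assumed in the error estimates of~\cite{BDG}.

\begin{theorem}\label{thm:growth}
Let $\mu_2(r):=\log^{1/2}(2+r)$, and $\mu_d:=1$ for $d\ge3$. Under the hypotheses of Theorem~\ref{thm:main}, for every $x\in\R^d$,
\[
\|\phi\|_{L^\infty(B_1(x))}+\|\sigma\|_{B_1(x)}\le\mathfrak C(x)\,\mu_d(|x|),\qquad\text{where}\quad\E\big[\exp(\mathfrak C(x)^c/C)\big]\le2 .
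\]
\end{theorem}

Neither exponent in \eqref{eq:gamma} can be improved.

\begin{theorem}\label{thm:sharp}
For all $d\ge2$ and $\beta\in(0,\infty]$ there are two ensembles with $a=\chi_\M I$, both satisfying Assumption~\ref{ass:msg}, with the following properties.
\begin{enumerate}[(i)]
\item In the first, the inclusions are balls of diameter less than $1/2$ satisfying Assumption~\ref{ass:sep}. For small $\delta$ and all large $R$,
\[
\Pro(r_*(\delta)\ge R)\ge\exp\big(-CR^{\min\{d/2,\beta\}}\big).
\]
The same holds for the radius of \cite{BCCV}.
\item The second satisfies Assumption~\ref{ass:sub}. For every $K\ge1$ and all large $R$,
\[
\Pro\big(\min\{r_*(1/2),r_\sharp(K)\}\ge R\big)\ge\exp\big(-C_KR^{\min\{1/2,\beta\}}\big).
\]
\end{enumerate}
\end{theorem}

In the plane, subcriticality is also necessary.

\begin{corollary}\label{cor:plane}
Let $d=2$, let $a=0$ in $\omega$, and suppose that Assumption~\ref{ass:msg} holds. Suppose that $\omega$ is open and that its components form a locally finite family with disjoint closures. Then Assumption~\ref{ass:sub} holds if and only if $\ah$ is positive definite. Thus ellipticity of $\ah$ alone implies \eqref{eq:main} with $\gamma=\min\{1/2,\beta\}$, as well as the conclusion of Theorem~\ref{thm:growth}.
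\end{corollary}

\begin{proof}
One implication is part of Theorem~\ref{thm:main}. For the other, let $\Psi=(\Psi_1,\Psi_2)$ be stream functions of $q_1,q_2$. They are constant on each component of $\omega$. By the ergodic theorem, $L^{-1}\Psi(L\,\cdot)$ converges almost surely, up to constants and weakly in $H^1(B_2)$, to an invertible linear map. Let $f_L$ be the difference. The interpolation inequality on circles gives
\[
\int_1^2\sup_{\partial B_t}|f_L|^2\,\dr t\lesssim\|f_L\|_{L^2(B_2)}\|f_L\|_{H^1(B_2)}\to0 .
\]
For large $L$, the function $f_L$ is therefore uniformly small on two circles, with radii $t_1\in(1,4/3)$ and $t_2\in(5/3,2)$. Then $\Psi$ takes no common value on $\partial B_{t_1L}$ and $\partial B_{t_2L}$, so no component of $\omega$ meets both. We conclude by Remark~\ref{rem:geo}(b).
\end{proof}

\begin{remark}
Let us point out what is not claimed. For $d\ge3$ we do not treat media in which $\omega$ and $\M$ both percolate. The proofs use the maximum principle and do not cover systems. The ensemble in Theorem~\ref{thm:sharp}(ii) has inclusions of unbounded size which enclose pockets of the matrix. We do not assert that $1/2$ remains optimal in smaller classes, or for a radius defined through the $L^2$ norm of $\phi$.
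\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Until the last step of this section we fix $\lambda>0$ and write $a$ for $a^\lambda$. Thus $a$-harmonic functions are ordinary $H^1$ solutions, and they are continuous. No constant will depend on $\lambda$.

The first statement replaces the extension theorem. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:osc}
If $B_r(x)$ is $\Lambda$-good and $v$ is $a$-harmonic in $B_{2r}(x)$, then
\[
\osc_{B_r(x)}v\le C(d,a_-,\Lambda)\,r\,\|\nabla v\|_{a,B_{2r}(x)} .
\]
\end{proposition}

Under the same hypotheses it follows that
\begin{equation}\label{eq:moll}
|v-v_{*r}|(x)+r|\nabla v_{*r}|(x)\lesssim r\|\nabla v\|_{a,B_{2r}(x)} .
\end{equation}
We shall also use Caccioppoli's inequality, which needs only $a\le I$:
\begin{equation}\label{eq:cacc}
\|\nabla v\|_{a,B_r(x)}\lesssim r^{-1}\inf_c\|v-c\|_{B_{2r}(x)} .
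\end{equation}

\subsection{Concentration and good balls}

The following lemma is a variant of an argument of Aida and Stroock~\cite{AiS}, which was adapted to multi-scale inequalities in~\cite{DG1}.

\begin{lemma}\label{lem:conc}
Let $X$ be a bounded random variable and $L,K\ge1$. Suppose that, for all configurations and all $\ell\ge1$,
\[
\sup_x\dosc_{B_{\ell L}(x)}X\le K\ell^\beta,\qquad L^{-d}\int\big|\dosc_{B_{\ell L}(x)}X\big|^2\,\dr x\le K\ell^K .
\]
Then $\E\exp(t(X-\E X))\le2$ for $|t|\le t_0(d,c_0,\beta,M,K)$.
\end{lemma}

\begin{proof}
We have $|\dosc_Ue^{tX/2}|^2\le t^2e^{tX}\exp(|t|\dosc_UX)\,|\dosc_UX|^2$. For $|t|\le(2c_0KM^\beta)^{-1}$, the factor $\exp(|t|\dosc_UX)$ is absorbed by the weight in \eqref{eq:msg}. Hence $\Var[e^{tX/2}]\le Ct^2\,\E e^{tX}$. For small $t$ this reads $\E e^{tX}\le(1-Ct^2)^{-1}(\E e^{tX/2})^2$. Iterating,
\[
\E e^{tX}\le e^{t\E X}\prod_{k\ge0}(1-C4^{-k}t^2)^{-2^k},
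\]
and the product is at most $2$ if $t$ is small.
\end{proof}

In particular, let $F\in[0,1]$ depend only on the configuration in $B_{4m}$, and let $R\ge m\ge1$. The oscillation of $\fint_{B_R}F(y)\,\dr y$ in $B_{\ell m}(x)$ is $\lesssim\min\{1,\ell m/R\}^d$, and it vanishes for $|x|>6\ell R$. Since $\gamma\le\min\{d/2,\beta\}$, the lemma applies with $L=m$ to $(R/m)^\gamma$ times this average. Therefore
\begin{equation}\label{eq:avg}
\Pro\Big(\Big|\fint_{B_R}F(y)\,\dr y-\E F\Big|\ge t\Big)\le4\exp\big(-ct(R/m)^\gamma\big)\qquad\forall t>0 .
\end{equation}

Next comes the percolation estimate. A \emph{path} is a sequence of sites of $\Z^d$ with steps of length one in the maximum norm. Put $n_k:=4^k$. Given $\xi\in\{0,1\}^{\Z^d}$, the \emph{cost} of a path is the sum of $1-\xi_y$ over its sites, the last one being omitted. Let $\cT_k(z)$ be the least cost of a path from $z$ to $\{y:|y-z|_\infty=n_k\}$.

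\begin{lemma}\label{lem:perc}
Let $\gamma=\min\{1/2,\beta\}$. There is $p_0=p_0(d,c_0,\beta,M)>0$ with the following property. Let $\xi_z\in\{0,1\}$ be the stationary extension of a random variable which depends only on the configuration in $B_{2d}$ and has mean at most $p_0$. Then there are $\Z^d$-stationary random variables $Y_k(z)\ge n_k-\cT_k(z)$, depending only on the $\xi_y$ with $|y-z|_\infty<n_k$, such that for all $\ell\ge1$
\begin{gather}
\dosc_{B_\ell(x)}Y_k(z)\lesssim n_k\min\{1,\ell/n_k\}^{1/2},\qquad\int\big|\dosc_{B_\ell(x)}Y_k(z)\big|^2\,\dr x\lesssim\ell^Cn_k,\label{eq:Yosc}\\
\Pro\big(Y_k(z)\ge n_k/3\big)\le2\exp(-cn_k^\gamma).\label{eq:Ytail}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Put $T_k:=\tau n_k^{1-\gamma/2}$ and $b_k:=T_kn_k^{-1}\log(2(7n_k)^d)$, where $\tau>0$ is so small that $\sum_kb_k\le1/8$. For $i=0,\dots,3$ let
\[
S_i:=\{y:|y-z|_\infty=in_k\},\qquad A_i:=\{y:in_k\le|y-z|_\infty<(i+1)n_k\}.
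\]
For arbitrary $\xi\in\{0,1\}^{\Z^d}$ define
\begin{equation}\label{eq:defY}
Y_0(z;\xi):=\xi_z,\qquad Y_{k+1}(z;\xi):=\sum_{i=0}^3T_k\log\sum_{y\in S_i}\exp\big(Y_k(y;\xi\chi_{A_i})/T_k\big).
\end{equation}
These functions are non-decreasing in $\xi$ and have the stated domain of dependence.

We show by induction that $\cT_k\ge n_k-Y_k$ for every $\xi$; the case $k=0$ is clear. Take a path from $z$ to distance $n_{k+1}$. Consider its portion between the last visit to $S_i$ before it first reaches distance $(i+1)n_k$ from $z$, and that first arrival. Apart from its endpoint this portion lies in $A_i$, and it travels a distance at least $n_k$ from some $y\in S_i$. Its cost is thus at least $n_k-Y_k(y;\xi\chi_{A_i})$. Summing over the four portions completes the induction.

\emph{Step 2: oscillations.} The map $(t_y)_y\mapsto T\log\sum_ye^{t_y/T}$ is $1$-Lipschitz for the maximum norm. If $\xi$ is modified on a set $U$ of diameter at most $s$, with $s\ge1$, then $Y_k$ changes by at most
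\begin{equation}\label{eq:three}
\min\big\{\#U,\ n_k,\ 2\sqrt{sn_k}\big\}.
\end{equation}
The first two bounds follow by induction, because the four sets $A_i$ are disjoint. For the third, if $s\le n_k$ then $U$ meets at most two of the $A_i$, so $Y_{k+1}$ changes by at most $4\sqrt{sn_k}=2\sqrt{sn_{k+1}}$. If $s>n_k$ we use $n_{k+1}\le2\sqrt{sn_{k+1}}$. This proves the first half of \eqref{eq:Yosc}.

Let $D_xY_k(\xi)$ be the largest change of $Y_k(z;\xi)$ under modifications of $\xi$ in $B_{\ell+2d}(x)$, and put $I_k:=\sup_\xi\int D_xY_k(\xi)\,\dr x$. By \eqref{eq:three}, $D_xY_k\le h:=C\ell^d$. The partial derivatives of $T\log\sum_ye^{t_y/T}$ are positive and sum to one. They change by a factor of at most $e^{2h/T}$ when each argument moves by at most $h$. Hence
\[
I_{k+1}\le4e^{2h/T_k}I_k .
\]
Let $k_1$ be the first index with $T_{k_1}\ge h$, so that $n_{k_1}\lesssim\ell^C$. For $k\le k_1$ we simply have $I_k\lesssim(\ell+n_k)^dn_k\lesssim\ell^Cn_k$. Since $\sum_{k\ge k_1}h/T_k\lesssim1$, the recursion extends this bound to all $k$. Multiplying by $h$ gives the second half of \eqref{eq:Yosc}.

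\emph{Step 3: the mean.} By \eqref{eq:Yosc} and the definition of $\gamma$, Lemma~\ref{lem:conc} applies with $L=1$ to $n_k^{\gamma-1}Y_k$. Consequently there is $k_0$, independent of $p_0$, such that $\E\exp((Y_k-\E Y_k)/T_k)\le2$ for $k\ge k_0$. We use monotonicity to remove $\chi_{A_i}$ from \eqref{eq:defY}, and then Jensen's inequality and $\#S_i\le(7n_k)^d$. This gives
\[
\E Y_{k+1}/n_{k+1}\le\E Y_k/n_k+b_k\qquad\text{for }k\ge k_0 .
\]
For $k\le k_0$ we have $Y_k(z;0)\le n_k\sum_{j<k}b_j$, and $\E Y_k\le Y_k(z;0)+p_0(2n_{k_0})^d$ by \eqref{eq:three}. Choosing $p_0:=(2n_{k_0})^{-d}/8$, we obtain $\E Y_k\le n_k/4$ for all $k$. Now \eqref{eq:Ytail} follows from Lemma~\ref{lem:conc}.
\end{proof}

We can now show that bad balls are rare. This is the only statement whose proof distinguishes between the two geometric assumptions.

\begin{proposition}\label{prop:geo}
There is $\Lambda\ge1$ for which the following holds. Let $\B_m$ be the union of the balls $B_{20r}(x)$ over all $\Lambda$-bad balls $B_r(x)$ with $r\ge m$. Then, for $R\ge m\ge1$,
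\begin{align}
\Pro(\B_m\cap B_m\ne\emptyset)&\lesssim\exp(-cm^\gamma),\label{eq:G1}\\
\Pro\big(|\B_m\cap B_R|>CR^d/m\big)&\lesssim\exp\big(-cm^{-1}(R/m)^\gamma\big).\label{eq:G2}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $m$ is large. We shall find a constant $\kappa\ge1$, a random family of \emph{exceptional} balls whose radii $s$ are large powers of two, and random sets $\cX_s$, with the following properties.
\begin{enumerate}[(a)]
\item If $B_r(x)$ is bad and $r$ is large, then $B_{20r}(x)\subset B_{\kappa s}(y)$ for some exceptional ball $B_s(y)$. In particular $s\ge r/\kappa$.
\item Exceptional balls of radius $s$ are contained in $\cX_s$, and $\sup_y\Pro(y\in\cX_s)\lesssim\exp(-cs^\gamma)$.
\item The bound \eqref{eq:G2} holds with $\bigcup_{m/\kappa\le s\le R}\cX_s\cap B_{3\kappa R}$ in place of $\B_m\cap B_R$.
\end{enumerate}
These suffice. By (b) and Markov's inequality, $B_{3\kappa s}$ contains an exceptional ball of radius $s$ with probability $\lesssim\exp(-cs^\gamma)$. Summing over $s\ge m/\kappa$ and using (a) gives \eqref{eq:G1}. Summing over $s>R$ shows that such radii may be ignored in \eqref{eq:G2}. The remaining ones are handled by Vitali's covering lemma and (c).

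\emph{Case 1: Assumption~\ref{ass:sep}.} Put $D_k:=\diam\omega^k$, discarding the null sets with $D_k=0$. The collars $\{\dist(\cdot,\omega^k)<\varrho D_k/2\}$ are pairwise disjoint. Suppose that $D_k\le r/10$ for every collar meeting $B_{2r}(x)$. Let $\eta_0$ be a cut-off of $B_{4r/3}(x)$ in $B_{5r/3}(x)$, pick $x_k\in\omega^k$, and put
\[
\eta:=\eta_0+\sum_k\Big(1-\frac{2\dist(\cdot,\omega^k)}{\varrho D_k}\Big)_+\big(\eta_0(x_k)-\eta_0\big),
\]
where the sum runs over these collars. Each of them has diameter at most $r/5$, so $\eta=1$ in $B_r(x)$ and $\eta=0$ outside $B_{2r}(x)$. Moreover, $\eta$ is constant on every inclusion and $|\nabla\eta|\le C/(\varrho r)$. Hence $B_r(x)$ is $\Lambda$-good with $\Lambda:=C/\varrho$. If the diameters are uniformly bounded, or if $\E[\chi_\omega]=0$, there is nothing more to prove.

Otherwise, a bad ball $B_r(x)$ has an inclusion of diameter $D>r/10$ within distance $2r+D$ of $x$. Let $y,y'$ be points of its closure with $|y-y'|=D$. The ball of radius $\varrho D/2$ about $y+\frac\varrho2(y-y')$ lies outside $\overline{B_D(y')}$ and inside $B_{\varrho D}(y)$, so it misses every inclusion. Call $B_s(z)$ exceptional if $|B_{2s}(z)\cap\omega|=0$, and put $\cX_s:=\{z:|B_s(z)\cap\omega|=0\}$. Then (a) holds with $\kappa=C/\varrho$. Property (b) follows from \eqref{eq:avg} applied to $F=\fint_{B_1}\chi_\omega$. The sets $\cX_s$ decrease with $s$, so (c) follows from (b) and from \eqref{eq:avg} applied to the characteristic function of $\cX_{m/\kappa}$.

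\emph{Case 2: Assumption~\ref{ass:sub}.} Choose $L\ge1$ and $\Lambda_0$ such that $B_{dL}$ is $\Lambda_0$-bad with probability at most $p_0$. Rescaling by $L$ preserves \eqref{eq:msg} with the same constants, so we may take $L=1$. Apply Lemma~\ref{lem:perc} to the indicator $\xi_z$ of the event that $B_d(z)$ is $\Lambda_0$-bad. When $\xi_z=0$, let $\eta_z$ be a corresponding cut-off.

Given a large $r$, choose $k$ with $n_k\le r/(4d)<n_{k+1}$. We claim that $B_r(x)$ is $C\Lambda_0$-good if $\cT_k\ge n_k/4$ on $\Z^d\cap B_{2r}(x)$. Let $A$ be the set of sites whose closed unit cubes meet $B_r(x)$. Let $t(z)$ be the least cost of a path from $z$ to the sites at distance at least $n_k$ from $A$ in the maximum norm. Then $t\ge n_k/4$ on $A$, and $t(z)\le t(z')+1-\xi_z$ for neighbours $z,z'$. For $1\le j\le n_k/4$, let $K_j$ be the union of the cubes of the sites with $t\ge j$. If such a site $z$ has a neighbour with $t<j$, then $t(z)=j$ and $\xi_z=0$. Consequently
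\[
\eta^j:=\max\Big\{\chi_{K_j},\ \max_{t(z)=j,\ \xi_z=0}\eta_z\Big\}
\]
equals one near $\partial K_j$, and is Lipschitz. It equals one in $B_r(x)$ and vanishes outside $B_{2r}(x)$. Each $\eta_z$ is used for at most one $j$, so $\sum_j|\nabla\eta^j|\le C\Lambda_0\chi_\M$. The average of the functions $\eta^j$ proves the claim.

For $s=n_k/16$ and $z\in\Z^d$, call $B_s(z)$ exceptional if $\cT_k(z)<n_k/4$. The claim gives (a). Let $\cX_s$ be the union of the unit cubes of the sites with $Y_k\ge n_k/2$. Prolonging a path at both ends shows that $\cT_k(z')\le\cT_k(z)+2|z-z'|_\infty$. Together with \eqref{eq:Ytail}, this gives (b).

For (c), put $W_k(z):=\min\{1,(6Y_k(z)/n_k-2)_+\}$ and
\[
X:=R^{-d}\sum_{|z|\le4\kappa R}\ \max_{m/\kappa\le n_k/16\le R}W_k(z).
\]
The measure in (c) is at most $R^dX$, and $\E X\lesssim1/m$ by \eqref{eq:Ytail}. The oscillation of $W_k(z)$ in $B_\ell(x)$ vanishes unless $|x-z|\lesssim\ell+n_k$. By \eqref{eq:Yosc} it is therefore $\lesssim\min\{1,\ell/|x-z|\}^{1/2}$, uniformly in $k$. Summing over $z$ gives
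\[
\dosc_{B_\ell(x)}X\lesssim\min\{1,\ell/R\}^{1/2}.
\]
For given $x$ and $k$, at most $C(\ell n_k)^d$ sites $z$ contribute. Bounding the maximum over $k$ by a sum, and using the Cauchy--Schwarz inequality and \eqref{eq:Yosc}, we get
\[
\Big(\int\big|\dosc_{B_\ell(x)}X\big|^2\,\dr x\Big)^{1/2}\lesssim\ell^C\sum_{n_k\le16R}\big(n_k^{d-1}R^{-d}\big)^{1/2}\lesssim\ell^CR^{-1/2}.
\]
Lemma~\ref{lem:conc} thus applies to $R^\gamma X$ with $L=1$, which proves (c).
\end{proof}

From now on $\Lambda$ is fixed as in Proposition~\ref{prop:geo}, and we speak simply of good and bad balls.

\subsection{The local homogenization error}

For a constant matrix $A$ define
\begin{equation}\label{eq:defE}
\cE(B_r(x);A):=\sup_{\zeta,v}\Big|\fint_{B_r(x)}\zeta\,(a-A)\nabla v\Big|,\qquad\cE(B_r(x)):=\cE(B_r(x);\ah).
\end{equation}
Here $\zeta$ ranges over Lipschitz functions vanishing outside $B_r(x)$ with $|\nabla\zeta|\le1/r$, and $v$ over $a$-harmonic functions in $B_{2r}(x)$ with $\|\nabla v\|_{a,B_{2r}(x)}\le1$. This quantity depends only on the configuration in $B_{2r}(x)$. For a good ball $B$, integration by parts and Proposition~\ref{prop:osc} give $|\fint_B\zeta\nabla v|\lesssim1$. Hence
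\begin{equation}\label{eq:Egood}
\cE(B)\lesssim1,\qquad\cE(B)\le\cE(B;A)+C|A-\ah|\qquad\text{if $B$ is good.}
\end{equation}

The rate in the next proposition is far from optimal. All that matters is that its powers are summable over dyadic scales.

\begin{proposition}\label{prop:rate}
We have $\ah\ge cI$, and $\E\min\{1,\cE(B_m)^2\}\lesssim\exp(-c\sqrt{\log m})$ for all $m\ge1$.
\end{proposition}

\begin{proof}
Assume that $m$ is large and put $r:=m^{1/3}$.

\emph{Step 1: a modified medium.} For every bad ball $B_r(y)$, add $B_{2r}(y)$ to the matrix and set $a=I$ there. The new medium is stationary, and at each point it depends only on the old configuration within distance $4r$. All its balls of radius $r$ are good. In Steps 1--4, the symbols $a$ and $\M$ refer to the new medium.

Let $\eta_y$ be the largest admissible cut-off for $B_r(y)$, and put
\[
\Phi(x):=\frac{\int y\,\eta_y(x)\,\dr y}{\int\eta_y(x)\,\dr y}.
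\]
Then $\Phi-x$ is stationary, $|\Phi-x|\le2r$ and $|\nabla\Phi|\lesssim\chi_\M$. For $b\in\R^d$ define a stationary vector field $j_b$ by
\[
j_b\cdot h:=\sum_ib_i\det(\nabla\Phi_1,\dots,\nabla\Phi_{i-1},h,\nabla\Phi_{i+1},\dots,\nabla\Phi_d)\qquad\forall h\in\R^d .
\]
Replace the functions $\Phi_k$ by $x_k$ one at a time, using $\dr(\Phi_k-x_k)\wedge\alpha=\dr((\Phi_k-x_k)\alpha)$ for closed forms $\alpha$. This produces a skew-symmetric matrix field $\Theta_b$ with
\begin{equation}\label{eq:j}
|j_b|\lesssim|b|\chi_\M,\qquad j_b=b+\nabla\cdot\Theta_b,\qquad|\Theta_b|\lesssim r|b| .
\end{equation}
In particular $j_b$ is solenoidal. Testing with a cut-off of width $r$ gives $|\fint_Qj_b-b|\lesssim3^{-n}|b|$ for cubes $Q$ of side $3^nr$. Hence $\E j_b=b$.

\emph{Step 2: subadditive quantities.} For a cube $Q$ and $p,b\in\R^d$, let $u_Q$ be $a$-harmonic in $Q$ with boundary values $p\cdot x$. Let $v_Q$ solve $\int_Qa\nabla v_Q\cdot\nabla f=\int_Qj_b\cdot\nabla f$ for all $f\in H^1(Q)$. Define symmetric matrices by
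\[
p\cdot A(Q)p:=\|\nabla u_Q\|_{a,Q}^2,\qquad b\cdot A^*(Q)b:=\|\nabla v_Q\|^2_{a,Q}.
\]
Then $A(Q)\le I$, and $A^*(Q)\le CI$ because $j_b$ is bounded and vanishes outside $\M$. The function $w_Q:=v_Q-u_Q$ is $a$-harmonic, and
\begin{gather}
\int_Qa\nabla w_Q\cdot\nabla v=\int_Q(j_b-ap)\cdot\nabla v\qquad\text{for all $a$-harmonic $v$ in $Q$},\label{eq:w1}\\
\fint_Qa\nabla w_Q=\fint_Qj_b-A(Q)p,\qquad
\|\nabla w_Q\|_{a,Q}^2=p\cdot A(Q)p+b\cdot A^*(Q)b-2p\cdot\fint_Qj_b .\label{eq:w2}
\end{gather}
Divide $Q$ into equal subcubes $Q'$, and use \eqref{eq:w1} with $v=w_Q$ in $Q$ and in each $Q'$. This gives
\begin{equation}\label{eq:w3}
\avg_{Q'}\|\nabla w_Q-\nabla w_{Q'}\|_{a,Q'}^2=\avg_{Q'}\|\nabla w_{Q'}\|^2_{a,Q'}-\|\nabla w_Q\|^2_{a,Q},
\end{equation}
where $\avg$ denotes the arithmetic mean. Taking $b=0$ or $p=0$, we find $A(Q)\le\avg A(Q')$ and $A^*(Q)\le\avg A^*(Q')$.

Let $Q_n$ be the cube of side $3^nr$ centred at the origin. The matrices $A_n:=\E A(Q_n)$ and $A^*_n:=\E A^*(Q_n)$ decrease to limits $A_\infty$ and $A^*_\infty$. Put
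\begin{gather*}
d_n:=\tr(A_n-A_\infty)+\tr(A_n^*-A_\infty^*),\\
J_n(p,b):=\E\|\nabla w_{Q_n}\|_{a,Q_n}^2=p\cdot A_np+b\cdot A_n^*b-2p\cdot b .
\end{gather*}
Since $J_n\ge0$, both matrices are invertible and $A_n\ge(A_n^*)^{-1}\ge cI$. Moreover $A^*_\infty\ge A_\infty^{-1}$, whence $A_n^*-A_n^{-1}\ge(A_n^*-A^*_\infty)+(A_\infty^{-1}-A_n^{-1})$. Therefore
\begin{equation}\label{eq:dG}
d_n\lesssim\tr\big(A_n(A_n^*-A_n^{-1})A_n\big)=\sum_iJ_n(e_i,A_ne_i).
\end{equation}

\emph{Step 3: iteration.} Take $p=e_i$, $b=A_ne_i$ and an integer $1\le h\le n/2$. Put $\Delta:=d_{n-2h}-d_n+3^{-h}$. We claim that
\begin{equation}\label{eq:JD}
J_n(p,b)\lesssim\Delta .
\end{equation}
Let $\bar A$ be the mean of $A(Q')$ over the $3^{hd}$ subcubes of $Q_{n-h}$ of side $L:=3^{n-2h}r$. Its oscillation in $B_{\ell L}(x)$ is $\lesssim\ell^d3^{-hd}$, and vanishes unless $|x|\lesssim3^h\ell L$. Hence its variance is $\lesssim3^{-hd}$, by \eqref{eq:msg}. The matrix $\bar A-A(Q_{n-h})$ is non-negative and has mean $A_{n-2h}-A_{n-h}$. As all the matrices are bounded, it follows that $\E|A(Q_{n-h})-A_n|^2\lesssim\Delta$. Write $w:=w_{Q_n}$, and let $Q$ run over the subcubes of $Q_n$ of side $3^{n-h}r$. By \eqref{eq:w2} and \eqref{eq:w3},
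\begin{equation}\label{eq:fluxavg}
\E\avg_Q\Big|\fint_Qa\nabla w\Big|^2\lesssim\Delta .
\end{equation}

Let $\zeta$ be a smooth cut-off of $Q_{n-1}$ in $\frac12Q_n$, and put $g:=(w_{*r}-\fint_{\frac12Q_n}w_{*r})\nabla\zeta$. The equation for $w$ gives
\[
\int\zeta|\nabla w|_a^2=-\int(w-w_{*r})\nabla\zeta\cdot a\nabla w-\int g\cdot a\nabla w .
\]
By \eqref{eq:moll} and Poincar\'e's inequality,
\[
r^{-1}\|w-w_{*r}\|_{\frac12Q_n}+\|g\|_{Q_n}+3^nr\|\nabla g\|_{Q_n}\lesssim\|\nabla w\|_{a,Q_n}\lesssim1 .
\]
Replacing $g$ by its averages over the cubes $Q$, we obtain
\[
\|\nabla w\|_{a,Q_{n-1}}^2\lesssim3^{-h}+\|\nabla w\|_{a,Q_n}\Big(\avg_Q\Big|\fint_Qa\nabla w\Big|^2\Big)^{1/2}.
\]
On the other hand, \eqref{eq:w3} gives $J_n\le J_{n-1}\le2\E\|\nabla w\|^2_{a,Q_{n-1}}+C\Delta$ at $(p,b)$. With \eqref{eq:fluxavg} we get $J_n\lesssim\Delta+(J_n\Delta)^{1/2}$, which proves \eqref{eq:JD}.

By \eqref{eq:dG} and \eqref{eq:JD}, $d_n\le\theta d_{n-2h}+3^{-h}$ with $\theta<1$ independent of $n$ and $h$. Iterating at fixed $h$ yields $d_{n-2h}\lesssim\theta^{n/(2h)}+3^{-h}$. We take $h=\lfloor\sqrt n\rfloor$ in \eqref{eq:JD} and conclude that
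\begin{equation}\label{eq:Jrate}
J_n(e_i,A_ne_i)\lesssim e^{-c\sqrt n}.
\end{equation}

\emph{Step 4: the error in the modified medium.} Choose $n$ with $r\le3^n<3r$, and keep $p=e_i$ and $b=A_ne_i$. Let $\zeta,v$ be as in \eqref{eq:defE} for the ball $B_m$. We split
\[
e_i\cdot\fint_{B_m}\zeta(a-A_n)\nabla v=\fint_{B_m}\zeta(ap-j_b)\cdot\nabla v+\fint_{B_m}\zeta(j_b-b)\cdot\nabla v .
\]
For the first term, cover $B_m$ by a grid of cubes $Q$ of side $3^nr$ and freeze $\zeta$ in each of them. By \eqref{eq:w1}, this term is $\lesssim3^nr/m+(\avg_Q\|\nabla w_Q\|^2_{a,Q})^{1/2}$. By \eqref{eq:j}, the second term equals
\[
-\fint_{B_m}(v-v_{*r})\nabla\zeta\cdot(j_b-b)-\fint_{B_m}\nabla v_{*r}\cdot\Theta_b\nabla\zeta,
\]
which is $\lesssim r/m$ by \eqref{eq:moll}. In view of \eqref{eq:Jrate}, the modified medium satisfies $\E\,\cE(B_m;A_n)^2\lesssim\exp(-c\sqrt{\log m})$.

\emph{Step 5: the original medium.} Let $G$ be the event $\B_r\cap B_{2m}=\emptyset$. By \eqref{eq:G1}, $\Pro(G^c)\lesssim m^d\exp(-cr^\gamma)$. On $G$ the two media agree in $B_{2m}$, and $B_m$ is good. With $u:=x_i+\phi_i$ we have
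\[
(\ah-A_n)e_i=\E\int\varphi_m(a-A_n)\nabla u,
\]
and $\E\|\nabla u\|_{a,B}^2\le1$ for every deterministic ball $B$. By Step 4, the contribution of $G$ is $\lesssim\exp(-c\sqrt{\log m})$. On $G^c$, let $k\ge0$ be the first integer for which $B_{2^km}$ is good. By Proposition~\ref{prop:osc}, the integral is $\lesssim\|\nabla u\|_{a,B_m}+2^k\|\nabla u\|_{a,B_{2^{k+1}m}}$. Summing over the values of $k$ with the Cauchy--Schwarz inequality and \eqref{eq:G1}, we see that $G^c$ contributes $\lesssim1/m$. Hence $|\ah-A_n|\lesssim\exp(-c\sqrt{\log m})$. Letting $m\to\infty$ gives $\ah\ge cI$. The bound on $\cE(B_m)$ follows from \eqref{eq:Egood}.
\end{proof}

The next lemma bounds the error on a large ball by an average of errors on small ones, to which \eqref{eq:avg} applies.

\begin{lemma}\label{lem:patch}
Let $m$ be large and $R\ge m^2$. Suppose that $|\B_m\cap B_{4R}|\le CR^d/m$. Then $B_s(y)$ is good whenever $y\in B_{3R}$ and $s\ge Cm^{-1/d}R$, and
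\[
\cE(B_R)^2\lesssim\frac1m+\fint_{B_{2R}}\min\{1,\cE(B_{2m}(y))^2\}\,\dr y .
\]
\end{lemma}

\begin{proof}
Let $\rho(y)$ be the supremum of $2m$ and of the numbers $2r-|y-x|/10$, taken over all bad balls $B_r(x)$ with $r\ge m$. Then $\rho=2m$ outside $\B_m$, and $\rho$ is $\frac1{10}$-Lipschitz. Every ball $B_s(y)$ with $s\ge\rho(y)$ is good, since otherwise $\rho(y)\ge2s$. Each point of $B_{3R}$ lies within $Cm^{-1/d}R$ of the complement of $\B_m$. Hence $\rho\le Cm^{-1/d}R\le R/10$ in $B_{3R}$, which proves the first assertion.

The function $S(x):=\int\varphi_{\rho(y)}(x-y)\,\dr y$ satisfies $c\le S\le C$ and $|\nabla S|\lesssim1/\rho$. A test function $\zeta$ for $B_R$ can thus be written as $\zeta=\int\zeta_y\,\dr y$, where $\zeta_y:=\zeta\,\varphi_{\rho(y)}(\cdot-y)/S$ and $|\nabla\zeta_y|\lesssim\rho(y)^{-d-1}$. If $\zeta_y\neq0$, then $B_{2\rho(y)}(y)\subset B_{2R}$. Integrating over these $y$, we get for $a$-harmonic $v$
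\[
\Big|\int\zeta(a-\ah)\nabla v\Big|\lesssim\int\cE(B_{\rho(y)}(y))\,\|\nabla v\|_{a,B_{2\rho(y)}(y)}\,\dr y .
\]
Since $\rho$ is $\frac1{10}$-Lipschitz, Fubini's theorem gives $\int\|\nabla v\|^2_{a,B_{2\rho(y)}(y)}\,\dr y\lesssim\int_{B_{2R}}|\nabla v|_a^2$. We conclude by the Cauchy--Schwarz inequality and \eqref{eq:Egood}.
\end{proof}

\subsection{Large-scale regularity}

The last preparatory statement is deterministic.

\begin{proposition}\label{prop:reg}
Fix $\nu>0$. There are $\e_0>0$ and $K$ with the following property. Let $\e\le\e_0$ and $R_0\ge1$, and put $\e_j:=\e e^{-\nu\sqrt j}$ and $R_j:=2^jR_0$. Suppose that \eqref{eq:sublin} holds and that, for all $j\ge0$,
\begin{equation}\label{eq:H}
\cE(B_{R_j})\le\e_j,\qquad B_s(y)\text{ is good for all }y\in B_{R_j}\text{ and }s\ge\e_jR_j .
\end{equation}
Then $r_\sharp(K)\le R_0$, and for all $R\ge R_0$ we have $\|e_i+\nabla\phi_i\|_{a,B_R}\lesssim1$ and $N_R\lesssim\e^c$.
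\end{proposition}

\begin{proof}
We write $\e_j'$ for any sequence of the form $C\e_j^c$, which may change from line to line. Note that $\sum_{i\ge j}\e_i'$ is again bounded by such a sequence. For a function $f$, let $W_j$ be $R_j^{-1}$ times its $\|\cdot\|_{B_{R_j}}$-distance to the affine functions, and let $p_j$ be the slope of the nearest one. Then $W_{j-1}+|p_{j-1}-p_j|\lesssim W_j$.

\emph{Step 1: Campanato iteration.} Let $b\ge0$. Suppose that for each $2\le j\le J$ there is a function $h$, harmonic or $\ah$-harmonic in $B_{R_j/8}$, with
\begin{equation}\label{eq:approx}
\|f-h\|_{B_{R_j/8}}\le\e_j'R_j(W_j+|p_j|+b).
\end{equation}
We claim that
\begin{equation}\label{eq:camp}
W_j+|p_j-p_J|\le CW_J+\e_j'(|p_J|+b)\qquad\text{for }0\le j\le J .
\end{equation}
Interior $C^2$ estimates for $h$ give $W_{j-n}\le C2^{-n}W_j+C_n\e_j'(W_j+|p_j|+b)$ for $4\le n\le j$. Fix $n$ large and then $\e_0$ small, so that $W_{j-n}\le\frac12W_j+\e_j'(|p_j|+b)$. Sum this along $J,J-n,J-2n,\dots$, and treat the intermediate indices by comparison. We obtain
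\[
W_j+|p_j-p_J|\lesssim\sum_{i=j}^JW_i\le CW_J+\e_j'\Big(\max_{j\le i\le J}|p_i|+b\Big).
\]
For small $\e_0$ the maximum can be absorbed, and \eqref{eq:camp} follows.

\emph{Step 2: harmonic approximation.} Let $v$ be $a$-harmonic in $B_{2R_j}$ with $\|\nabla v\|_{a,B_{2R_j}}\le1$. Put $t:=\e_j^{1/(d+2)}$ and $s:=tR_j$. By \eqref{eq:H} and \eqref{eq:moll}, $\|v-v_{*s}\|_{B_{R_j/2}}\lesssim s$. In $B_{R_j/2}$ we have
\[
\nabla\cdot\ah\nabla v_{*s}=\nabla\cdot\big((\ah-a)\nabla v\big)_{*s},\qquad\big|\big((\ah-a)\nabla v\big)_{*s}\big|\lesssim t^{-d-1}\cE(B_{R_j})\le t .
\]
By the energy estimate, the $\ah$-harmonic function $h$ equal to $v_{*s}$ on $\partial B_{R_j/2}$ satisfies $\|v-h\|_{B_{R_j/2}}\lesssim tR_j$. We use this with $j-2$ in place of $j$, together with \eqref{eq:cacc}. It shows that every $a$-harmonic function in $B_{R_J}$ satisfies \eqref{eq:approx} with $b=0$.

\emph{Step 3: the mean-value property.} Let $v$ be $a$-harmonic in $B_R$ and let $R_0\le r\le R$. We may assume $R\ge16r$. Choose $j\le J$ with $2r\le R_j<4r$ and $R/4<R_J\le R/2$. By \eqref{eq:cacc}, \eqref{eq:camp} and Proposition~\ref{prop:osc},
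\[
\|\nabla v\|_{a,B_r}\lesssim W_j+|p_j|\lesssim W_J+|p_J|\lesssim R_J^{-1}\osc_{B_{R_J}}v\lesssim\|\nabla v\|_{a,B_R}.
\]

\emph{Step 4: the corrector.} For $u:=x_i+\phi_i$, formula \eqref{eq:sublin} gives $W_J\to0$ and $p_J\to e_i$ as $J\to\infty$. By \eqref{eq:camp}, there are constants $c_j$ with $\|\phi_i-c_j\|_{B_{R_j}}\le\e_j'R_j$. The energy bound now follows from \eqref{eq:cacc}. Let $y\in B_{R_j/2}$ and $s=tR_j$, with $\e_j\le t\le1/8$. Apply Proposition~\ref{prop:osc} and \eqref{eq:cacc} to $u-y_i-c_j$ to get
\[
|\phi_i(y)-c_j|\lesssim\|u-y_i-c_j\|_{B_{4s}(y)}\lesssim R_j(t+t^{-d/2}\e_j').
\]
Choosing for $t$ a small power of $\e_j$ gives $\osc_{B_{R_j/2}}\phi_i\le\e_j'R_j$.

\emph{Step 5: the flux corrector.} Let $\zeta$ be a cut-off of $B_{R_j/2}$ in $B_{R_j}$, and put
\[
g:=\zeta(q_i-\ah e_i)=\zeta(a-\ah)\nabla u+\zeta\ah\nabla\phi_i .
\]
By \eqref{eq:H} and Step 4, $\|g\|_{B_{R_j}}\lesssim1$ and $|g_{*s}|\le t^{-d-1}\e_j'$ for $s=tR_j\le R_j$. Let $\tilde\sigma:=(-\Delta)^{-1}\curl g$. This is the convolution of $g$ with a kernel of size $|x|^{1-d}$, and $\int|\nabla\tilde\sigma|^2\lesssim R_j^d$. Therefore
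\[
\|\tilde\sigma\|_{B_{R_j}}\le\|\tilde\sigma-\tilde\sigma_{*s}\|_{B_{R_j}}+\sup|\tilde\sigma_{*s}|\lesssim R_j(t+t^{-d-1}\e_j').
\]
By \eqref{eq:corr}, $\sigma_i-\tilde\sigma$ is harmonic in $B_{R_j/2}$. Choosing $t$ as before, we see that $\sigma_i$ satisfies \eqref{eq:approx} with $b=1$. We let $J\to\infty$ in \eqref{eq:camp} and use \eqref{eq:sublin} to get $\inf_c\|\sigma_i-c\|_{B_{R_j}}\le\e_j'R_j$. Together with Step 4, this bounds $N_R$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: positive $\lambda$.} Let $m_0$ be large, and put $m_j:=m_02^{j\gamma/(2+2\gamma)}$. For $R_0\ge m_0^2$ we have
\[
R_j\ge m_j^2,\qquad m_j^{-1}(R_j/m_j)^\gamma=m_0^{-1-\gamma}2^{j\gamma/2}R_0^\gamma .
\]
For each $j$, apply \eqref{eq:G2} to $\B_{m_j}\cap B_{4R_j}$. Apply also \eqref{eq:avg} in $B_{2R_j}$, with $F=\min\{1,\cE(B_{2m_j})^2\}$ and $t=1/m_j$. The probabilities of failure sum to at most $C(m_0)\exp(-R_0^\gamma/C(m_0))$. On the complementary event, Lemma~\ref{lem:patch} and Proposition~\ref{prop:rate} give \eqref{eq:H} with $C\exp(-c\sqrt{\log m_j})$ in place of $\e_j$. There is $\nu>0$ such that, for any prescribed $\e$, this quantity is at most $\e e^{-\nu\sqrt j}$ once $m_0$ is large.

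Let $\cR_\e$ be the least $R_0\in\{1,2,4,\dots\}$ for which \eqref{eq:H} holds for all $j$. We have shown that
\begin{equation}\label{eq:Rmom}
\E\big[\exp(\cR_\e^\gamma/C_\e)\big]\le2
\end{equation}
uniformly in $\lambda$. For $\e\le\e_0$, the conclusions of Proposition~\ref{prop:reg} hold with $R_0=\cR_\e$.

\emph{Step 2: the limit $\lambda\to0$.} We restore the superscripts. The bound $\ah^\lambda\ge cI$ passes to the limit. For $R\ge1$ we have $N_R^\lambda\lesssim(1+\cR^\lambda_{\e_0}/R)^{1+d/2}$. Thus $\phi^\lambda$ is bounded in $L^2(\Omega;L^2(B_R))$ for every $R$, and correctors exist. Given $\delta'>0$, choose $\e$ so that $N_R^\lambda\le\delta'$ for $R\ge\cR_\e^\lambda$. Then \eqref{eq:Rmom} and the Cauchy--Schwarz inequality give
\[
\E\big[(N_R^\lambda-\delta')_+\big]\le C_{\delta'}\exp(-R^\gamma/C_{\delta'}).
\]
The left-hand side is a convex, lower semicontinuous functional of $(\phi^\lambda,\sigma^\lambda)$, so the bound holds for weak limits. By Markov's inequality, $\Pro(N_R>2\delta')$ obeys a bound of the same form. Since $N_R\lesssim N_{R'}$ for $R\le R'\le2R$, a union bound over dyadic radii proves the estimate for $r_*$.

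Finally, let $v$ be $a$-harmonic in $B_R$. Given $f\in H^1(B_R)$, let $f^\lambda$ be $a^\lambda$-harmonic with the boundary values of $f$. The minimality of $f^\lambda$ and the orthogonality of $\nabla v$ to $\nabla(f^\lambda-f)$ give
\[
\|\nabla f^\lambda-\nabla v\|_{a,B_R}^2\le\|\nabla f-\nabla v\|^2_{a,B_R}+\lambda\|\nabla f\|_{B_R}^2 .
\]
If $\cR_{\e_0}^\lambda\le r\le R$, we also have $\|\nabla f^\lambda\|_{a,B_r}\le K\|\nabla f\|_{a^\lambda,B_R}$. Let first $\lambda\to0$ along a subsequence, and then $\nabla f\to\nabla v$. This shows that $r_\sharp(K)\le\liminf_n\cR_{\e_0}^{1/n}$. Fatou's lemma and \eqref{eq:Rmom} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

We again write $a$ for $a^\lambda$, and we denote by $\cR(y)$ the stationary extension of $\cR_{\e_0}$.

To apply \eqref{eq:msg} we need $(\nabla\phi,\nabla\sigma)$ to be defined for every configuration. Add a massive term $1/T$ to the equations for $\phi$ and $\sigma$, and fix a sequence $T\to\infty$ along which the gradients converge almost surely in $L^2_{\rm loc}$. We take the limit where it exists, and zero elsewhere. Suppose that the limit exists for $a$, and that $a'$ differs from $a$ on a bounded set. By the energy estimate, the differences of the gradients of the massive solutions converge in $L^2(\R^d)$. Thus the limit exists for $a'$ as well, and $\nabla(\phi'-\phi)$, $q'-q$ and $\nabla(\sigma'-\sigma)$ belong to $L^2(\R^d)$.

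The sensitivity estimate says that such a modification acts as a dipole.

\begin{lemma}\label{lem:dipole}
Let $\ell\ge1$ and $y,z\in\R^d$, and suppose that the configuration $a'$ agrees with $a$ outside $B_\ell(y)$. Put $R:=\ell+\cR(y)+\cR(z)$, the radii being those of $a$. Then
\[
\osc_{B_1(z)}(\phi'-\phi)+\|q'-q\|_{B_1(z)}\lesssim R^C(1+|y-z|)^{-d}.
\]
\end{lemma}

\begin{proof}
Take $y=0$. Fix $i$, write $u:=x_i+\phi_i$, $u':=x_i+\phi_i'$ and $w:=u'-u$, and let $q,q'$ be the corresponding fluxes. The balls $B_s$ with $s\ge R$ are good for both configurations, since their cut-offs are constant in $B_\ell$. Let $\zeta$ be a smooth cut-off of $B_R$ in $B_{2R}$. The identity $\int\nabla w\cdot(q'-q)=0$ can be rearranged as
\[
E:=\int(1-\zeta)|\nabla w|_a^2+\int\zeta\big(|\nabla u|_a^2+|\nabla u'|_{a'}^2\big)=\int\zeta\,(\nabla u\cdot q'+\nabla u'\cdot q).
\]
We integrate by parts on the right and apply Proposition~\ref{prop:osc} to $u$ and $u'$ in $B_{2R}$. Since $\|\nabla u\|_{a,B_{4R}}\lesssim1$, we obtain
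\[
E\lesssim R^d\|\nabla u'\|_{a',B_{4R}}\lesssim R^{d/2}(E+R^d)^{1/2}.
\]
Hence $E\lesssim R^d$, and $\|\nabla u'\|_{a',B_s}\lesssim1$ for all $s\ge R$. Together with Proposition~\ref{prop:osc}, this proves the lemma when $|z|\le8R$.

Otherwise put $s:=|z|/2$ and $g:=\chi_{\R^d\setminus B_s}\nabla w$. Let $\nabla v\in L^2(\R^d)$ solve $\nabla\cdot a(\nabla v-g)=0$. Then $v$ is $a$-harmonic in $B_s$, and
\[
\int|g|_a^2=\int a\nabla v\cdot\nabla w=\int\nabla v\cdot(a-a')\nabla u'=\int\zeta\,(a\nabla v\cdot\nabla u'-\nabla v\cdot q').
\]
Integrating by parts as before, we bound the right-hand side by $CR^d\|\nabla v\|_{a,B_{4R}}$. By \eqref{eq:mv} and the energy estimate, this is $\lesssim R^ds^{-d/2}(\int|g|_a^2)^{1/2}$. Therefore $\|\nabla w\|_{a,B_s(z)}\lesssim(R/s)^d$. The function $w$ is $a$-harmonic in $B_s(z)$, so \eqref{eq:mv} transfers this bound to $B_{2R}(z)$. Proposition~\ref{prop:osc} in $B_R(z)$ finishes the proof.
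\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We use the moment form of \eqref{eq:msg}, cf.~\cite{DG1}. For $p=1,2,4,\dots$ it reads
\begin{equation}\label{eq:mom}
\|X-\E X\|_{L^{2p}(\Omega)}\lesssim p\Big(\E\int_1^\infty\pi(\ell)\Gamma_\ell^p\,\dr\ell\Big)^{\frac1{2p}},\qquad\Gamma_\ell:=\int\big|\dosc_{B_{2M\ell}(y)}X\big|^2\,\dr y .
\end{equation}
We recall the argument. By truncation we may assume that $X$ is bounded and centred. Since $\sup_y|\dosc_{B_{M\ell}(y)}X|^2\lesssim\Gamma_\ell$, the inequality \eqref{eq:msg} and Young's inequality give
\[
\Var[|X|^p]\le p^2\,\E\int\pi\,\big(|X|+C\Gamma_\ell^{1/2}\big)^{2p-2}\Gamma_\ell\,\dr\ell\le\tfrac12\E|X|^{2p}+(Cp)^{2p}\,\E\int\pi\,\Gamma_\ell^p\,\dr\ell .
\]
Thus $\|X\|_{L^{2p}}$ is at most $2^{1/(2p)}\|X\|_{L^p}$ plus a multiple of the right-hand side of \eqref{eq:mom}. Iteration down to $p=1$ proves \eqref{eq:mom}.

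Let $X$ be a component of $\fint_{B_1(x)}(\phi,\sigma)-\fint_{B_1}(\phi,\sigma)$. It is centred. Fix $y$ and put $t:=1+\min\{|y|,|y-x|\}$. We can join $0$ to $x$ by a chain of points $z$, with steps of length at most one, such that
\[
\sum_z(1+|y-z|)^{-d}\lesssim t^{-d}\min\{t,1+|x|\}.
\]
Indeed, if $t\ge4(1+|x|)$ we follow the segment. Otherwise we move from the endpoint nearer to $y$ along a sphere about $y$, and then radially outwards. For a component of $\phi$, we sum Lemma~\ref{lem:dipole} along the chain and use \eqref{eq:Rmom} to get
\begin{equation}\label{eq:sens}
\big\|\dosc_{B_\ell(y)}X\big\|_{L^{2p}(\Omega)}\lesssim(\ell p)^Ct^{-d}\min\{t,1+|x|\}.
\end{equation}
If $d=2$, the same holds for $\sigma$, because $\nabla(\sigma'_{i12}-\sigma_{i12})$ is a rotation of $q_i'-q_i$. If $d\ge3$, we represent $\sigma'-\sigma$ as $(-\Delta)^{-1}\curl(q'-q)$. The left-hand side of \eqref{eq:sens} is then bounded by a multiple of
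\[
(\ell p)^C\sum_{z\in d^{-1}\Z^d}\frac{(1+|z|)^{1-d}+(1+|z-x|)^{1-d}}{(1+|y-z|)^d}\lesssim(\ell p)^Ct^{1-d}\log(1+t).
\]
In every case, the square of the bound has integral $\lesssim(\ell p)^C\mu_d(|x|)^2$ with respect to $y$. Minkowski's inequality and \eqref{eq:mom} give $\|X\|_{L^{2p}(\Omega)}\lesssim p^C\mu_d(|x|)$.

By Proposition~\ref{prop:reg}, both $\osc_{B_1(x)}\phi$ and $\|\sigma-\fint_{B_1(x)}\sigma\|_{B_1(x)}$ are $\lesssim\cR(x)^{1+d/2}$. Hence the quantity estimated in the theorem has $L^{2p}(\Omega)$ norm $\lesssim p^C\mu_d(|x|)$. This bound passes to weak limits as $\lambda\to0$, and it is equivalent to the stretched exponential moment.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Both ensembles are built from a point process with unusually likely voids. We use standard facts on Poisson processes from \cite[Chapters~4, 18 and~19]{LP}. Besides the Mecke formula, these are the following. Let $F$ be a bounded functional of a Poisson process with intensity measure $\mathsf m$, and let $D_yF$ be its increment when the point $y$ is added. Then
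\begin{equation}\label{eq:poisson}
\int(\E D_yF)^2\,\mathsf m(\dr y)\le\Var[F]\le\int\E(D_yF)^2\,\mathsf m(\dr y).
\end{equation}
Moreover, the derivative of $\E F$ under a finite perturbation $\dot{\mathsf m}$ of the intensity is $\int\E[D_yF]\,\dot{\mathsf m}(\dr y)$.

\begin{lemma}\label{lem:cox}
Let $S_k\subset B_{2^k}$, $k\ge1$, be non-empty open sets, and let $\beta\in(0,\infty]$. Put $\alpha_k:=|S_k|^{1/2}$ if $\beta=\infty$, and $\alpha_k:=2^{k\beta}$ otherwise. There is a stationary ergodic point process $\cP$ with the following properties, in which the constants depend only on $d$ and $\beta$.
\begin{enumerate}[(i)]
\item The inequality \eqref{eq:msg} holds for functionals of $\cP$, and $\Pro(\cP\cap B_1\ne\emptyset)\ge c$.
\item Let $k$ be large. Let $E,E'$ be measurable sets of point configurations such that $\Pro(\cP\in E)\ge1/2$ and $P\setminus(x+S_k)\in E'$ for all $P\in E$ and $x\in B_1$. Then $\Pro(\cP\in E')\ge c\,4^{-kd}e^{-\alpha_k}$.
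\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cQ$ be a Poisson process of triples $(k,x,t)$, with $k\ge1$, $x\in\R^d$ and $t>0$. Its intensity $\mathsf m$ is given, for each $k$, by
\[
4^{-kd}\,\dr x\ \alpha_ke^{-\alpha_kt}\,\dr t\quad\text{if }\beta=\infty,\qquad\quad 4^{-kd}e^{-\alpha_k}\,\dr x\ \delta_1(\dr t)\quad\text{if }\beta<\infty .
\]
Put
\[
\iota(y):=\big(1-\max\{t:(k,x,t)\in\cQ,\ y\in x+S_k\}\big)_+^2,\qquad\max\emptyset:=0 .
\]
Let $\cP_0$ be an independent Poisson process of unit intensity on $\R^d\times[0,1]$, and let $\cP:=\{y:(y,s)\in\cP_0,\ s<\iota(y)\}$. This process is stationary and ergodic, being an equivariant function of Poisson processes. Given $\cQ$, it is Poisson with intensity $\iota$. The number of sets $x+S_k$ meeting $B_1$ is Poisson with bounded mean, which gives the lower bound in (i).

Let $H:=\{k\}\times B_1\times[1,\infty)$, so that $\mathsf m(H)=|B_1|4^{-kd}e^{-\alpha_k}$. Adding a point of $H$ to $\cQ$ turns $\cP$ into $\cP\setminus(x+S_k)$. By the Mecke formula,
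\[
\Pro\big(\cP\in E',\ \#(\cQ\cap H)=1\big)\ge\mathsf m(H)\,\Pro(\cP\in E,\ \cQ\cap H=\emptyset)\ge\mathsf m(H)\big(\tfrac12-\mathsf m(H)\big).
\]
This proves (ii). It remains to prove \eqref{eq:msg}.

\emph{The case $\beta=\infty$.} Let $F=F(\cP)$ be bounded. Put $G(\cQ):=\E[F\,|\,\cQ]$ and $h(y):=\E[D_yF\,|\,\cQ]$. For fixed $k$ and $x$, the function $g(t):=G(\cQ\cup\{(k,x,t)\})-G(\cQ)$ is Lipschitz and vanishes at $0$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hardy}
\int_0^\infty g^2\,e^{-\alpha_kt}\,\dr t\le\frac4{\alpha_k^2}\int_0^\infty(g')^2\,e^{-\alpha_kt}\,\dr t .
\end{equation}
Let $U_{k,x,t}\subset x+S_k$ be the set on which $(k,x,t)$ is the only maximiser in the definition of $\iota$. For almost every $t$ we have
\[
g'(t)=-2\int_{U_{k,x,t}}\sqrt\iota\,h,\qquad\text{hence}\qquad g'(t)^2\le4\alpha_k^2\int_{U_{k,x,t}}\iota h^2 .
\]
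Here $U_{k,x,t}$, $\iota$ and $h$ are computed for $\cQ\cup\{(k,x,t)\}$. The sets $U_{k,x,t}$ attached to different points of one configuration are disjoint. The upper bound in \eqref{eq:poisson}, followed by \eqref{eq:hardy} and the Mecke formula, therefore gives
\[
\Var[G]\le16\,\E\sum_{(k,x,t)\in\cQ}\int_{U_{k,x,t}}\iota h^2\le16\,\E\int\iota h^2\le16\,\E\Var[F\,|\,\cQ].
\]
The last step is the lower bound in \eqref{eq:poisson}. Thus $\Var[F]\le17\,\E\Var[F\,|\,\cQ]$. Given $\cQ$, the restrictions of $\cP$ to the cubes $Q$ of any grid of mesh $L$ are independent. The Efron--Stein inequality then yields $\Var[F]\le17\sum_Q\E|\dosc_QF|^2$. Averaging over shifts of the grid proves \eqref{eq:msg} for every $L$.

\emph{The case $\beta<\infty$.} Fix $L\ge1$, and let $\cQ'$ consist of the points of $\cQ$ with $2^k>L$. Resampling $\cP_0$ and $\cQ\setminus\cQ'$ over a cube of side $L$ changes $\cP$ only within distance $L$ of that cube. We apply the Efron--Stein inequality to $\Var[F\,|\,\cQ']$, and \eqref{eq:poisson} to $\E[F\,|\,\cQ']$. This gives
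\[
\Var[F]\le L^{-d}\,\E\int\big|\dosc_{B_{CL}(x)}F\big|^2\,\dr x+\sum_{2^k>L}4^{-kd}e^{-2^{k\beta}}\,\E\int\big|\dosc_{B_{2^k}(x)}F\big|^2\,\dr x .
\]
For $c_0$ and $M$ large, the first term is bounded by half the contribution of $1\le\ell\le2$ to \eqref{eq:msg}. The $k$-th term of the sum is bounded by half the contribution of $2^k\le\ell L\le2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\gamma_0:=d/2$ in part (i) and $\gamma_0:=1/2$ in part (ii). We shall choose sets with $|S_k|^{1/2}\lesssim2^{k\gamma_0}$. We apply Lemma~\ref{lem:cox} with the given $\beta$ if $\beta<\gamma_0$, and with $\beta=\infty$ otherwise. In both cases $\alpha_k\lesssim2^{k\min\{\gamma_0,\beta\}}$. The set $\omega$ will be obtained from $\cP$ by a rule of finite range. Hence it satisfies \eqref{eq:msg} with a larger $M$, even when the supremum in \eqref{eq:dosc} is restricted to configurations produced by that rule.

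\emph{Part (i).} Take $S_k:=B_{2^k}$. Around each $y\in\cP$ place an inclusion, namely the ball of radius $\min\{\frac15,\frac13\dist(y,\cP\setminus\{y\})\}$. All the geometric hypotheses of \cite{BCCV} hold, with $\varrho=1/3$. Put $R:=2^k-2$. By Lemma~\ref{lem:cox}(ii), $B_R\subset\M$ with probability at least $c\,4^{-kd}e^{-\alpha_k}$. On this event, \eqref{eq:corr} gives
\[
\nabla\cdot\sigma_1-\nabla\phi_1=(I-\ah)e_1\qquad\text{in }B_R .
\]
Since $\ah\le\E[a]$, the right-hand side has length at least $\E[\chi_\omega]>0$. Testing with $\varphi_R$ shows that $R^{-1}\inf_c\|(\phi,\sigma)-c\|_{B_R}\gtrsim\E[\chi_\omega]$. For a small threshold, both versions of the regularity radius are therefore at least $R$.

\emph{Part (ii).} Write $x=(x_1,x')$. For a large constant $D$ put
\begin{gather*}
S_k:=B_{2^k}\cap\{|x'|<D+4\},\\
\omega:=\{D\le\dist(\cdot,\cP)\le D+1\},\qquad V:=\{\dist(\cdot,\cP)\ge D\}.
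\end{gather*}
Lemmata~\ref{lem:conc} and~\ref{lem:perc} use only stationarity and \eqref{eq:msg}, so they apply to $\cP$. By Lemma~\ref{lem:cox}(i) and \eqref{eq:avg}, we can fix $D$ so that $\Pro(\cP\cap B_{D/2}=\emptyset)\le p_0$. This is not circular, because the constants do not depend on the sets $S_k$. On the lattice $(D/d)\Z^d$, let $\xi_z$ indicate that $\cP\cap B_{D/2}(z)=\emptyset$. Every lattice cube meeting $V$ has $\xi_z=1$. By \eqref{eq:Ytail}, the largest diameter of a component of $V$ meeting $B_1$ has a stretched exponential moment. Since $\omega\subset V$, Assumption~\ref{ass:sub} holds by Remark~\ref{rem:geo}(b).

Put $R:=2^{k-1}$ and fix $\theta\in(0,1/2)$. Let $S^+$ be the closed $(D+1)$-neighbourhood of $S_k$. Let $\widehat V$ be the union of $S^+$ and the components of $V$ which meet it. Then $\Pro(y\in\widehat V)\lesssim\exp(-c|y'|^c)$. By a union bound and Markov's inequality, the following holds with probability at least $1/2$ when $k$ is large:
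\begin{equation}\label{eq:tube}
\widehat V\text{ is bounded},\qquad\widehat V\subset\{|x'|<\sqrt R\},\qquad|\widehat V\cap\{|x_1|<\theta R\}|\le C\theta R .
\end{equation}
Here $C$ does not depend on $\theta$.

On this event, let $x\in B_1$ and $\cP':=\cP\setminus(x+S_k)$. On the cylinder $Z:=\{y\in B_R:|y'|<1\}$ we have $\dist(\cdot,\cP')>D+1$. Let $V_0$ be the component of $\{\dist(\cdot,\cP')>D\}$ containing $Z$. Since $V_0\setminus S^+\subset V$, we have $V_0\subset\widehat V$, so $V_0$ also satisfies \eqref{eq:tube}. By Lemma~\ref{lem:cox}(ii), with probability at least $c\,4^{-kd}e^{-\alpha_k}$ the process $\cP$ itself has these properties of $\cP'$. We work on that event, on which the medium contains an insulated wire. The function
\[
\zeta:=\chi_{V_0}\min\{1,\dist(\cdot,\cP)-D\}
\]
is Lipschitz and compactly supported, equals one on $Z\subset\M$, and satisfies $a\nabla\zeta=0$.

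Test $\nabla\cdot q_1=0$ with $\zeta(x_1+\phi_1^\lambda)$ and let $\lambda\to0$. This shows that $e_1+\nabla\phi_1=0$ in $Z$. Hence $N_R\ge1$ and $r_*(1/2)\ge R$.

Next, put $g_t(x):=\max\{-1,\min\{1,2x_1/t\}\}$. Let $\nabla v$ be the orthogonal projection of $\nabla(\zeta g_R)$ onto the $a$-harmonic gradients in $B_R$. Its energy $E:=\int_{B_R}|\nabla v|_a^2$ is the infimum of the energies of functions in $\zeta g_R+H_0^1(B_R)$. Each such function passes from $-1$ to $1$ along $Z$, so $E\gtrsim1/R$. By \eqref{eq:tube}, $\zeta g_{\theta R}-\zeta g_R\in H_0^1(B_R)$, and $\zeta\nabla g_{\theta R}$ is supported in $B_{\theta R}$. Therefore
\[
E=\int_{B_R}a\nabla v\cdot\zeta\nabla g_{\theta R}\lesssim(\theta R)^{-1/2}\Big(\int_{B_{\theta R}}|\nabla v|_a^2\Big)^{1/2}.
\]
It follows that $\int_{B_{\theta R}}|\nabla v|_a^2\gtrsim\theta RE^2\gtrsim\theta E$, that is,
\[
\|\nabla v\|^2_{a,B_{\theta R}}\ge c\,\theta^{1-d}\|\nabla v\|^2_{a,B_R}.
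\]
If $\theta$ is small in terms of $K$, this violates \eqref{eq:mv}. Hence $r_\sharp(K)\ge\theta R$.

In both parts, radii between consecutive dyadic values are covered by monotonicity.
\end{proof}

\begin{appendices}

\section{The oscillation estimate}\label{app}

In this appendix we prove Proposition~\ref{prop:osc}. The idea is to split a solution into three parts: a bounded function, a function with zero boundary values, and a remainder of small energy. The maximum principle controls the first part, the second does not contribute, and the third is handled by iteration.

We need two facts from geometric measure theory \cite[3.2.11, 4.2.10 and \S4.3]{Federer}. First, let $f:\R^d\to\R^2$ be Lipschitz. For almost every $p$, the level set $f^{-1}(p)$ carries an integer rectifiable $(d-2)$-current $Z_p$ without boundary, of mass $\mathbf M(Z_p)=\mathcal H^{d-2}(f^{-1}(p))$. For Borel sets $\mathcal L\subset\R^2$ and test forms $\alpha$ of degree $d-2$,
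\begin{equation}\label{eq:slice}
\int_{\mathcal L}\mathbf M(Z_p)\,\dr p=\int_{f^{-1}(\mathcal L)}|\dr f_1\wedge\dr f_2|,\qquad
\int_{\mathcal L}Z_p(\alpha)\,\dr p=\int_{f^{-1}(\mathcal L)}\dr f_1\wedge\dr f_2\wedge\alpha .
\end{equation}
Second, for $d\ge3$, a compactly supported integral $(d-2)$-cycle $Z$ is the boundary of an integral current of mass at most $C\mathbf M(Z)^{(d-1)/(d-2)}$. Consequently,
\begin{equation}\label{eq:isop}
\mathbf M(Z)\le\e<1\quad\Longrightarrow\quad|Z(\alpha)|\le C\e^{1/d}\,\mathbf M(Z)\sup|\dr\alpha| .
\end{equation}
This implication also holds for $d=2$, where an integral $0$-current of mass less than one vanishes.

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
By scaling, we may assume that the ball is $B_1$. Let $\eta$ be its cut-off. Write $E_U(v):=\int_U|\nabla v|_a^2$. In this proof the constants depend only on $d$, $a_-$ and $\Lambda$.

\emph{Step 1: connected sublevel sets.} Let $\tilde\eta(x)$ be the infimum, over all curves from $x$ to $\R^d\setminus B_2$, of the maximum of $\eta$ along the curve. Then $\eta\le\tilde\eta\le1$, and $\tilde\eta=0$ outside $B_2$. Moreover,
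\[
\tilde\eta(y)\le\max\big\{\tilde\eta(x),\max_{[x,y]}\eta\big\}.
\]
Hence $\tilde\eta$ is $\Lambda$-Lipschitz, and it is locally constant on the open set $\{\tilde\eta>\eta\}$. Elsewhere $\nabla\tilde\eta=\nabla\eta$ almost everywhere. Thus $\tilde\eta$ is again an admissible cut-off. Replacing $\eta$ by $\tilde\eta$, we may assume that $B_3\cap\{\eta<s\}$ is connected for every $s>0$.

\emph{Step 2: reduction to a decomposition.} Fix $x,y\in B_1$. For $s\in[0,1)$ let $U_s:=\{\eta>s\}$, so that $B_1\subset U_s\subset B_2$. Put
\[
H(s):=\sup\big\{|u(x)-u(y)|:\ u\in H^1(B_2),\ \nabla\cdot a\nabla u=0\text{ in }U_s,\ E_{U_s}(u)\le1\big\}.
\]
Since $a\ge\lambda I$, De Giorgi's theorem in $B_1$ shows that $H$ is bounded, by a constant depending on $\lambda,x,y$. We shall prove that
\begin{equation}\label{eq:Hit}
H(s)\le\tfrac12H(s')+C(s'-s)^{-\kappa}\qquad\text{for }0\le s<s'<1,
\end{equation}
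with $\kappa=\kappa(d)$. Iterating along the sequence $1-\theta^n$, where $\frac12<\theta^\kappa<1$, then gives $H(0)\le C$. This is the assertion of the proposition.

Let $u$ be admissible for $H(s)$, and put $\Delta:=(s'-s)/128$. Divide $(s,s')$ into $64$ intervals of length $2\Delta$. One of them, say $(s_0,s_2)$ with midpoint $s_1$, satisfies
\begin{equation}\label{eq:layer}
E_{\{s_0<\eta<s_2\}}(u)\le1/64 .
\end{equation}
Put $U:=U_{s_0}$. It suffices to find a decomposition $u=g+w_0+z$ in $H^1(B_2)$ with
\begin{equation}\label{eq:dec}
\osc_{B_2}g\le C\Delta^{-\kappa},\qquad w_0\in H_0^1(U),\qquad E_U(z)\le1/4 .
\end{equation}
Indeed, let $P$ denote $a$-harmonic replacement in $U$. Then $u=Pu=Pg+Pz$. The maximum principle gives $\osc Pg\le\osc g$. The function $Pz$ is $a$-harmonic in $U_{s'}\subset U$ and has energy at most $1/4$ there. This proves \eqref{eq:Hit}.

\emph{Step 3: the bounded part.} Choose $\hat u\in C_c^\infty(\R^d)$ with $\int_{B_2}|\nabla(u-\hat u)|^2\le1/64$. Let $Z_{t,\tau}$ be the slices of $f:=(\hat u,\eta)$; for $\tau>0$ they have compact support. Because $\nabla\eta$ vanishes outside $\M$, we have
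\begin{equation}\label{eq:wedge}
\int_U|\nabla\hat u\wedge\nabla\eta|^2\le\Lambda^2a_-^{-1}E_U(\hat u)\le C .
\end{equation}
By \eqref{eq:slice}, the integral of $\mathbf M(Z_{t,\tau})$ over the strip $\R\times(s_1,s_2)$ is at most $C$. Let $\e\in(0,1)$, to be chosen below. Let $\mathcal L$ be a Borel version of the subset of the strip on which $\mathbf M(Z_{t,\tau})\le\e$. Its complement in the strip has area at most $C/\e$. Define
\[
m(t,\tau):=\frac1\Delta\int_0^\tau\chi_{\mathcal L}(t,\tau')\,\dr\tau'\in[0,1],\qquad g:=\int_0^{\hat u}\big(1-m(t,1)\big)\,\dr t,\qquad\mu:=m(\hat u,\eta)\nabla\hat u .
\]
Then $g$ is Lipschitz and
\begin{equation}\label{eq:g}
\osc g\le C/(\e\Delta).
\end{equation}
The field $\mu$ vanishes on $\{\eta\le s_1\}$. Moreover $\nabla(\hat u-g)=m(\hat u,1)\nabla\hat u$, so that
\begin{equation}\label{eq:mu}
|\nabla(\hat u-g)-\mu|\le\chi_{\{\eta<s_2\}}|\nabla\hat u| .
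\end{equation}

\emph{Step 4: $\mu$ is almost a gradient.} In the sense of distributions,
\[
\curl\mu=\Delta^{-1}\chi_{\mathcal L}(\hat u,\eta)\,\nabla\eta\wedge\nabla\hat u .
\]
This is the chain rule if $\chi_{\mathcal L}$ is replaced by a smooth function, and both sides are stable under bounded pointwise limits. By \eqref{eq:wedge}, $\int|\curl\mu|^2\le C\Delta^{-2}$. Next apply \eqref{eq:slice} and \eqref{eq:isop} to constant forms multiplied by $e^{-i\xi\cdot x}$. This shows that the Fourier transform of $\curl\mu$ is bounded by $C\Delta^{-1}\e^{1/d}|\xi|$.

Let $\mu=\nabla w+\psi$ be the Helmholtz decomposition in $L^2(\R^d)$. Since $|\xi||\widehat\psi|=|\xi\wedge\widehat\mu|$, we have
\[
|\widehat\psi|\le C\Delta^{-1}\e^{1/d},\qquad\int|\xi|^2|\widehat\psi|^2\le C\Delta^{-2}.
\]
Splitting the frequencies at $|\xi|=\e^{-\nu}$, with $\nu:=2/(d(d+2))$, we find
\begin{equation}\label{eq:psi}
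\|\psi\|_{L^2(\R^d)}\le C\Delta^{-1}\e^\nu .
\end{equation}

\emph{Step 5: the part with zero boundary values.} Let $V:=B_3\cap\{\eta<s_0+\Delta/2\}$ and $h:=\Delta/(20\Lambda)$. Within distance $10h$ of $V$ we have $\eta<s_1$, and hence $\nabla w=-\psi$. Cover $V$ by at most $Ch^{-d}$ balls of radius $h$ centred in $V$. By Step 1, their intersection graph is connected. Chaining Poincar\'e's inequality along this graph gives a constant $\bar w$ with
\[
\|w-\bar w\|_{L^2(V)}\le Ch^{-2d}\|\psi\|_{L^2(\R^d)} .
\]
Put $\zeta:=\min\{1,(4(\eta-s_0)/\Delta-1)_+\}$ and $w_0:=\zeta(w-\bar w)$. The function $\zeta$ has compact support in $U$, so $w_0\in H_0^1(U)$. We have $\zeta\mu=\mu$, and $\nabla\zeta$ vanishes almost everywhere outside $V$. Thus $\nabla w_0-\mu=(w-\bar w)\nabla\zeta-\zeta\psi$, and \eqref{eq:psi} gives
\[
\|\nabla w_0-\mu\|_{L^2(\R^d)}\le C\Delta^{-2d-2}\e^\nu\le1/8
\]
if we choose $\e:=c\Delta^{(2d+2)/\nu}$. With this choice, \eqref{eq:g} is the first bound in \eqref{eq:dec}.

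Finally, put $z:=u-g-w_0$, so that
\[
\nabla z=\nabla(u-\hat u)+\big(\nabla(\hat u-g)-\mu\big)+(\mu-\nabla w_0).
\]
The first and third terms have energy norm at most $1/8$ in $U$. By \eqref{eq:mu}, \eqref{eq:layer} and the choice of $\hat u$, the second has energy norm at most $1/4$ in $U$. Hence $E_U(z)\le1/4$, which completes the proof of \eqref{eq:dec}.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AiS} S.~Aida and D.~Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, \emph{Math. Res. Lett.} \textbf{1} (1994), 75--86.

\bibitem{AD} S.~Armstrong and P.~Dario, Elliptic regularity and quantitative homogenization on percolation clusters, \emph{Comm. Pure Appl. Math.} \textbf{71} (2018), 1717--1849.

\bibitem{AK} S.~Armstrong and T.~Kuusi, Renormalization group and elliptic homogenization in high contrast, \emph{Invent. Math.} (2025).

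\bibitem{AKL} S.~Armstrong, T.~Kuusi and A.~Loher, Homogenization at a polynomial scale in high contrast, arXiv:2609.27647.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

\bibitem{AS} S.~Armstrong and C.~Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49} (2016), 423--481.

\bibitem{AV} S.~Armstrong and R.~Venkatraman, Quantitative homogenization and large-scale regularity of Poisson point clouds, arXiv:2309.12900.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} \textbf{40} (1987), 803--847.

\bibitem{BCCV} P.~Bella, M.~Capoferri, M.~Cherdantsev and I.~Vel\v{c}i\'c, Quantitative estimates for high-contrast random media, arXiv:2502.09493.

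\bibitem{BK} P.~Bella and M.~Kniely, Regularity of random elliptic operators with degenerate coefficients and applications to stochastic homogenization, arXiv:2210.01192.

\bibitem{BDG} E.~Bonhomme, M.~Duerinckx and A.~Gloria, Homogenization of the stochastic double-porosity model, arXiv:2502.02847.

\bibitem{DG1} M.~Duerinckx and A.~Gloria, Multiscale functional inequalities in probability: concentration properties, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{17} (2020), 133--157.

\bibitem{DG2} M.~Duerinckx and A.~Gloria, Multiscale functional inequalities in probability: constructive approach, \emph{Ann. H. Lebesgue} \textbf{3} (2020), 825--872.

\bibitem{DG3} M.~Duerinckx and A.~Gloria, Continuum percolation in stochastic homogenization and the effective viscosity problem, arXiv:2108.09654.

\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto, A regularity theory for random elliptic operators, \emph{Milan J. Math.} \textbf{88} (2020), 99--170.

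\bibitem{GNO2} A.~Gloria, S.~Neukamm and F.~Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, \emph{Anal. PDE} \textbf{14} (2021), 2497--2537.

\bibitem{Heida} M.~Heida, Stochastic homogenization on perforated domains I: extension operators, WIAS Preprint 2849, 2021.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{MR} R.~Meester and R.~Roy, \emph{Continuum Percolation}, Cambridge University Press, 1996.

\end{thebibliography}

\end{document}
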